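\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Sharp uniform-in-time approximation rates for Type-II backward stochastic Volterra integral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

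\begin{abstract}
We consider Markovian Type-II backward stochastic Volterra integral equations whose coefficients are Lipschitz in space and $1/2$-H\"older in time. Hamaguchi and Taguchi proved that their backward Euler--Maruyama scheme has order $1/2$ in $L^2(\Omega\times[0,T])$. Under the same assumptions, we show that the first component of the adapted M-solution has H\"older continuous paths, and that its error in $L^p(\Omega;L^q(0,T))$ has order $\min\{\frac12,\frac14+\frac1{2q}\}$ for all $p\in[1,\infty)$ and $q\in[1,\infty]$. In particular, the scheme converges uniformly in time with order $1/4$. These orders are optimal among all methods based on finitely many values of the Brownian motion, even if the observation times are chosen adaptively. We obtain corresponding results for the martingale integrand. If the forward diffusion is uniformly elliptic, order $1/2$ holds uniformly over the mesh points.
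\end{abstract}

\noindent\textbf{Keywords:} Backward stochastic Volterra integral equations; adapted M-solutions; Euler--Maruyama scheme; path regularity; lower error bounds.\\
\textbf{2020 Mathematics Subject Classification}: 60H20; 65C30; 60H35.

\section{Introduction}

Backward stochastic Volterra integral equations (BSVIEs) generalize the backward stochastic differential equations (BSDEs) of Pardoux and Peng \cite{PaPe90} by allowing the data to depend on a second time variable. We are concerned with the Markovian system
\begin{align}
X(t)&=x+\int_0^t b(s,X(s))\rd s+\int_0^t\sigma(s,X(s))\rd W(s),\label{SDE}\\
Y(t)&=\psi(t,X(t),X(T))+\int_t^T g(t,s,X(t),X(s),Y(s),Z(t,s),Z(s,t))\rd s-\int_t^T Z(t,s)\rd W(s).\label{BSVIE}
\end{align}
The equation is said to be of Type-II because the driver contains $Z(s,t)$, and of Type-I if this argument is absent. Type-II equations arise as adjoint equations in the control of stochastic Volterra equations. Following Yong \cite{Yo08}, an \emph{adapted M-solution} is a square-integrable pair $(Y,Z)$, with $Y(\cdot)$ and $Z(t,\cdot)$ adapted, which satisfies \eqref{BSVIE} and
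\[
Y(t)=\e[Y(t)]+\int_0^tZ(t,s)\rd W(s)
\]
for a.e.\ $t$. For Lipschitz coefficients it exists and is unique \cite[Theorem 3.7]{Yo08}.

The value $Y(t)$ depends on the martingale integrands $Z(s,\cdot)$ at the single time $t$, so a priori it is defined only for almost every $t$. Yong \cite{Yo08} proved mean-square continuity under differentiability assumptions, and Wang and Yong \cite{WaYo19} represented the solution through a system of parabolic equations in a nondegenerate setting. For random coefficients, Wang, Yong and Zhou \cite{WaYoZh22} bounded $\e\int_0^T|Y(t)|^p\rd t$, $p>2$, when the driver grows at most like $|Z(s,t)|^{2/p}$.

For BSDEs, the Euler scheme has order $1/2$ uniformly in time \cite{Zh04,BoTo04}. Schemes for Type-I BSVIEs were studied by Bender and Pokalyuk \cite{BePo13} and by Wang \cite{Wa16}. The latter obtained order $1/2$ at the mesh points for smooth drivers which depend on only one of $Y(s)$ and $Z(t,s)$. Recently, Diaz-Lozano and Di Nunno \cite{DiDi26} treated non-Markovian Type-I equations with twice Malliavin differentiable data.

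The work closest to ours is that of Hamaguchi and Taguchi \cite{HaTa}. They introduced an explicit scheme for the Type-II equation \eqref{BSVIE} and proved that it has order $1/2$ in $L^2(\Omega\times[0,T])$, assuming neither smoothness nor ellipticity. They explain in \cite[Remark 5.6]{HaTa} that they use a time-integrated error because the time regularity of $Y$ is unclear. We are not aware of a later result which gives a rate at fixed times for Type-II equations.

It is natural to ask whether order $1/2$ holds uniformly in time, as it does for BSDEs. We show that it does not, and we find the correct order. Put
\[
\alpha(q):=\min\Big\{\frac12,\ \frac14+\frac1{2q}\Big\},\qquad q\in[1,\infty],
\]
and let $\sY^\pi$ be the piecewise constant approximation of $Y$ on a mesh $\pi$. Under the assumptions of \cite{HaTa}, we prove the following.
\begin{itemize}
\item $Y$ has a version whose paths are H\"older continuous of every order less than $1/2$, and $\sup_t|Y(t)|$ has all moments (Theorem \ref{Thm_reg}).
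\item For every mesh $\pi$ and all $p\in[1,\infty)$ and $q\in[1,\infty]$,
\[
\e\big[\|Y-\sY^\pi\|_{L^q(0,T)}^p\big]^{1/p}\le C_p(1+|x|)|\pi|^{\alpha(q)},
\]
and a corresponding estimate holds for $Z$ (Theorem \ref{Thm_up}). The theorem of \cite{HaTa} is the case $p=q=2$.
\item The exponent $\alpha(q)$ cannot be improved by any method which uses finitely many values of $W$. This is already so for a scalar linear equation (Theorem \ref{Thm_low}).
\item If in addition $\sigma\sigma^\top$ is bounded and uniformly elliptic, or if the equation is of Type-I, then order $1/2$ holds uniformly over the mesh points (Theorem \ref{Thm_ell}).
\end{itemize}

The exponent $1/4$ arises as follows. The function $s\mapsto Z(s,t)$ lies within $O(\sqrt\delta)$, in $L^2(\mathrm{d}s)$, of the regression $\delta^{-1}\e[Y(s)(W(t+\delta)-W(t))^\top|\cF_t]$, and the same holds for the scheme. An integrated error of size $|\pi|^{1/2}$ in $Y$ changes this regression by $O((|\pi|/\delta)^{1/2})$. The two terms balance at $\delta=|\pi|^{1/2}$.

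We prove the upper bounds at the discrete level, by comparing two meshes. The role of the $L^2$-time regularity of martingale integrands goes back to Zhang \cite{Zh04}, and we use a Gronwall-like inequality from \cite{HaTa}. Representations of integrands by Brownian weights are familiar from Ma and Zhang \cite{MaZh02}. The proof of path regularity is a Wiener chaos version of the dyadic iteration used in Schauder theory. The lower bound uses conditioning on the observations, as in Clark and Cameron \cite{ClCa80}.

Section \ref{sec_pre} contains the assumptions and some inequalities. Section \ref{sec_one} studies the scheme on one mesh, and Section \ref{sec_two} compares two meshes. The main theorems are stated and proved in Section \ref{sec_main}. The estimates which require ellipticity are in the Appendix.

\section{Preliminaries}\label{sec_pre}

\subsection{Notation and assumptions}

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\cF_t)_{t\ge0}$, and let $\e_t:=\e[\,\cdot\,|\cF_t]$. The processes $X$, $Y$ and $Z$ take values in $\real^n$, $\real^m$ and $\real^{m\times d}$. We write $|\cdot|$ for Euclidean norms, $\br{x}:=1+|x|$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|:=\|\cdot\|_2$. We also set
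\[
|\mu|_r:=\Big(\int_r^T|\mu(s)|^2\rd s\Big)^{1/2},\qquad \omega(\delta):=\sqrt\delta\,\log(e^2T/\delta).
\]
The function $\omega$ is increasing on $(0,T]$. The following assumption is in force throughout.
\begin{itemize}
\item[(H)] There is $L\ge1$ such that each $\varphi\in\{b,\sigma,\psi,g\}$, regarded as a function of its time variables $\mathbf t$ and its remaining variables $\mathbf x$, satisfies
\[
|\varphi(\mathbf t,0)|\le L,\qquad |\varphi(\mathbf t,\mathbf x)-\varphi(\mathbf t',\mathbf x')|\le L\big(|\mathbf x-\mathbf x'|+|\mathbf t-\mathbf t'|^{1/2}\br{\mathbf x}\big).
\]
\end{itemize}
Up to the value of $L$, these are the assumptions $(\mathrm H_{\psi,g})'$ and $(\mathrm H_{b,\sigma})'$ of \cite{HaTa}. We call the last argument of $g$ the variable $z_2$. Constants $C$ depend only on $L$, $T$, the dimensions, and any parameters shown as subscripts.

For a mesh $\pi=\{0=t_0<\dots<t_N=T\}$, put $h_k:=t_{k+1}-t_k$, $|\pi|:=\max_kh_k$ and $\Delta W_k:=W(t_{k+1})-W(t_k)$. For $t\in[t_k,t_{k+1})$, put $\tau(t):=t_k$ and $\tau^*(t):=t_{k+1}$. The scheme of \cite{HaTa} is given by $X_0=x$ and, for $0\le k,\ell<N$,
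\begin{equation}\label{scheme}
\begin{split}
X_{k+1}&=X_k+b(t_k,X_k)h_k+\sigma(t_k,X_k)\Delta W_k,\qquad Y^\pi(t_k,T)=\psi(t_k,X_k,X_N),\\
Z^\pi(t_k,t_\ell)&=h_\ell^{-1}\e_{t_\ell}\big[Y^\pi(t_k,t_{\ell+1})\Delta W_\ell^\top\big],\\
Y^\pi(t_k,t_\ell)&=\e_{t_\ell}\big[Y^\pi(t_k,t_{\ell+1})\big]+h_\ell\, g\big(t_k,t_\ell,X_k,X_\ell,Y^\pi(t_\ell,t_\ell),Z^\pi(t_k,t_\ell),Z^\pi(t_\ell,t_k)\big)\mathbf 1_{\{k<\ell\}}.
\end{split}
\end{equation}
We call $Y^\pi(t_k,\cdot)$ the \emph{row} $t_k$. For $t\in[t_k,t_{k+1})$ and $s\in[t_\ell,t_{\ell+1})$, define the step processes
\[
\sX(t):=X_k,\qquad \sY(t):=Y^\pi(t_k,t_k),\qquad \sZ(t,s):=Z^\pi(t_k,t_\ell).
\]
At the terminal time we set $\sX(T):=X_N$ and $\sY(T):=Y^\pi(T,T):=\psi(T,X_N,X_N)$. We add a superscript $\pi$ when needed. The error in $Z$ at time $t$ is
\[
\mathcal E^\pi_Z(t):=\Big(\int_0^T\|Z(t,s)-\sZ^\pi(t,s)\|^2\rd s\Big)^{1/2}.
\]

\begin{theo}[{\cite[Theorem 5.5]{HaTa}}]\label{Thm_HT}
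There is $\delta_0>0$, depending only on $L$ and $T$, such that for $|\pi|\le\delta_0$,
\[
\int_0^T\big\{\|Y(t)-\sY^\pi(t)\|^2+\mathcal E_Z^\pi(t)^2\big\}\rd t\le C\br{x}^2|\pi|.
\]
\end{theo}

The scheme \emph{started at $(t_i,x)$} is \eqref{scheme} for $k,\ell\ge i$ with $X_i=x$. Its forward part satisfies the standard estimates (see \cite{KlPl})
\begin{equation}\label{F1}
\begin{gathered}
\big\|\max_k\br{X_k}\big\|_p\le C_p\br x,\qquad \|X_k-x\|_p\le C_p(t_k-t_i)^{1/2}\br x,\\
\|X_k-x-\sigma(t_i,x)(W(t_k)-W(t_i))\|\le C(t_k-t_i)\br x,\\
|\e X_k-x-b(t_i,x)(t_k-t_i)|\le C(t_k-t_i)^{3/2}\br x .
\end{gathered}
\end{equation}
The last two follow from the second one and (H). The map $x\mapsto X_k$ is $C$-Lipschitz into $L^2(\Omega)$. The solution $X^{t_i,x'}$ of \eqref{SDE} started at $(t_i,x')$ satisfies the analogous estimates, and
\begin{equation}\label{F2}
\big\|\max_k|X^{t_i,x'}(t_k)-X_k|\big\|_p\le C_p\big(|\pi|^{1/2}\br x+|x-x'|\big).
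\end{equation}

\subsection{A priori estimate for discrete backward equations}

For $F\in L^2(\Omega)$ and $s<r$, Bessel's inequality gives
\begin{equation}\label{Bessel}
\big|\e_s[F(W(r)-W(s))^\top]\big|^2\le(r-s)\,\e_s\big[|F-\e_sF|^2\big].
\end{equation}
Let $\cZ F$ be the step process equal to $h_\ell^{-1}\e_{t_\ell}[F\Delta W_\ell^\top]$ on $[t_\ell,t_{\ell+1})$. Applying \eqref{Bessel} to $\e_{t_{\ell+1}}F$ and summing, we see that $\cZ$ is a contraction from $L^2(\Omega)$ to $L^2(\Omega\times[0,T])$.

\begin{lemm}\label{Lem_energy}
Let $y_\ell\in L^2(\Omega)$ be $\cF_{t_\ell}$-measurable for $k\le\ell\le J$. Put $\bar y_\ell:=\e_{t_\ell}y_{\ell+1}$ and $V_\ell:=\e_{t_\ell}|y_{\ell+1}-\bar y_\ell|^2$. Suppose that
\[
|y_\ell-\bar y_\ell|\le K\big(h_\ell|\bar y_\ell|+\sqrt{h_\ell V_\ell}\big)+h_\ell\beta_\ell,\qquad k\le\ell<J,
\]
for a constant $K$ and random variables $\beta_\ell\geq0$. Then, with $S:=\|y_J\|+\sum_\ell h_\ell\|\beta_\ell\|$,
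\[
\max_\ell\|y_\ell\|+\Big(\sum_\ell\e V_\ell\Big)^{1/2}\le C_KS.
\]
\end{lemm}

\begin{proof}
Let $a_\ell:=\|\bar y_\ell\|$ and $v_\ell:=(\e V_\ell)^{1/2}$, so that $a_\ell^2+v_\ell^2=\|y_{\ell+1}\|^2$. By the Cauchy--Schwarz inequality,
\[
\|y_\ell\|\le(1+Kh_\ell)a_\ell+K\sqrt{h_\ell}\,v_\ell+h_\ell\|\beta_\ell\|\le(1+C_Kh_\ell)\|y_{\ell+1}\|+h_\ell\|\beta_\ell\|.
\]
Hence $\max_\ell\|y_\ell\|\le C_KS$. Since $\|y_\ell\|^2-a_\ell^2\le2\|y_\ell\|(\|y_\ell\|-a_\ell)$, we also have
\[
v_\ell^2\le\|y_{\ell+1}\|^2-\|y_\ell\|^2+\tfrac12v_\ell^2+C_Kh_\ell S^2+C_KSh_\ell\|\beta_\ell\|.
\]
Summing over $\ell$ completes the proof.
\end{proof}

By \eqref{Bessel}, the integrand $z_\ell:=h_\ell^{-1}\e_{t_\ell}[y_{\ell+1}\Delta W_\ell^\top]$ satisfies $h_\ell|z_\ell|^2\le V_\ell$. The lemma therefore applies to the difference of two rows, and it also bounds $\sum_\ell h_\ell\|z_\ell\|^2$.

\subsection{Gronwall-like and maximal inequalities}

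\begin{lemm}\label{Lem_Gron}
Let $B,K\ge0$ be constants.
\begin{itemize}
\item[(i)] Let $a,c\ge0$ be integrable and let $\eta\ge0$ be measurable. If
\[
a(t)\le K\Big\{B+\int_t^Ta(s)\rd s+\Big(\int_t^T\eta(s,t)\rd s\Big)^2\Big\},\qquad \int_0^s\eta(s,t)^2\rd t\le K\{a(s)+c(s)\}
\]
for a.e.\ $t$ and $s$, then $\int_0^Ta(t)\rd t\le C_K\{B+\int_0^Tc(t)\rd t\}$.
\item[(ii)] Let $J\le N$ and $\gamma\in\{0,\frac12\}$. Suppose that numbers $\mu_k\ge0$, $k<J$, satisfy
\[
\mu_k\le B(t_J-t_k)^{-\gamma}+K\sum_jh_j(t_j-t_k)^{-1/2}\mu_j,
\]
where the sum is over those $j$ with $k<j<J$ and $h_j\le2(t_j-t_k)$. Then $\mu_k\le C_KB(t_J-t_k)^{-\gamma}$.
\end{itemize}
\end{lemm}

\begin{proof}
Part (i) is \cite[Lemma 2.2]{HaTa} for a one-point measure space. In (ii), the step function $\mu$ with values $\mu_k$ satisfies $\mu(t)\le B(t_J-t)^{-\gamma}+\sqrt3K\int_t^{t_J}(r-t)^{-1/2}\mu(r)\rd r$. The claim follows from the singular Gronwall inequality \cite[Lemma 7.1.1]{He81}.
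\end{proof}

The next lemma is a form of Garsia's inequality \cite{Ga73}.

\begin{lemm}\label{Lem_Garsia}
Let $U$ be a continuous adapted process on $[r_1,r_2]$, and let $\Gamma\ge0$ belong to $L^p(\Omega)$, $p>1$. If $\e_t|U(r_2)-U(t)|\le\e_t\Gamma$ for every $t$, then $U^*:=\sup_t|U(t)-U(r_1)|$ satisfies $\|U^*\|_p\le C_p\|\Gamma\|_p$.
\end{lemm}

\begin{proof}
The hypothesis extends to stopping times by approximation from above and Fatou's lemma. Apply it at the first times at which $|U-U(r_1)|$ reaches $\lambda$ and $2\lambda$. This gives $\lambda\p(U^*\ge2\lambda)\le2\e[\Gamma\mathbf 1_{\{U^*\ge\lambda\}}]$. Integrating against $\lambda^{p-2}\rd\lambda$ over $(0,R)$, we find that $\xi:=(U^*/2)\wedge R$ satisfies $\e[\xi^p]\le C_p\e[\Gamma\xi^{p-1}]$. Now use H\"older's inequality and let $R\to\infty$.
\end{proof}

\section{Regularity of the scheme}\label{sec_one}

In Sections \ref{sec_one} and \ref{sec_two} and in the Appendix, we assume that the coefficients are $C^1$ in the space variables. This causes no loss of generality. Mollified coefficients satisfy (H) with a common constant and converge uniformly, so on a fixed mesh every variable in \eqref{scheme} converges in $L^2(\Omega)$. The estimates used in Section \ref{sec_main} involve no derivatives, and so they pass to the limit.

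\subsection{Markovian representation and gradient estimates}

Fix $\pi$. With expectations taken for the chain started at $(t_k,x)$, define
\[
P_{k,\ell}f(x):=\e[f(X_\ell)]\quad(k\le\ell),\qquad Q_{k,\ell}f(x):=h_k^{-1}\e[f(X_\ell)\Delta W_k^\top]\quad(k<\ell).
\]
Write $P_k:=P_{k,k+1}$ and $Q_k:=Q_{k,k+1}$. We define functions $u_k$ by backward induction, starting from $u_N(x):=\psi(T,x,x)$. Given $u_\ell$ for $\ell>k$ and parameters $\xi\in\real^n$ and $\mu=(\mu_\ell)_{k<\ell<N}$, let
\begin{align*}
\theta_N(y)&:=\psi(t_k,\xi,y),\\
\theta_\ell(y)&:=P_\ell\theta_{\ell+1}(y)+h_\ell\, g\big(t_k,t_\ell,\xi,y,u_\ell(y),Q_\ell\theta_{\ell+1}(y),\mu_\ell\big),\qquad k<\ell<N,\\
\theta_k(y)&:=P_k\theta_{k+1}(y).
\end{align*}
Put $\lambda_{\ell,k}:=Q_{k,\ell}u_\ell$, and let $u_k(x)$ be the value of $\theta_k(x)$ for $(\xi,\mu)=(x,\lambda_{\cdot,k}(x))$. All these functions are $C^1$ with bounded derivatives. By induction and the Markov property,
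\[
Y^\pi(t_k,t_k)=u_k(X_k),\qquad Z^\pi(t_\ell,t_k)=\lambda_{\ell,k}(X_k)\quad(k<\ell).
\]
Moreover, for $\ell\ge k$ and with the parameters $(X_k,\lambda_{\cdot,k}(X_k))$,
\[
Y^\pi(t_k,t_\ell)=\theta_\ell(X_\ell),\qquad Z^\pi(t_k,t_\ell)=Q_\ell\theta_{\ell+1}(X_\ell).
\]

We consider two kinds of sequences $(v_j)$, each with associated variables $\beta_j$.
\begin{itemize}
\item[(A)] $v_j=P_{j,\ell}f$ for $j\le\ell$, where $f$ is $C^1$ with bounded gradient. Here $\beta_j:=0$.
\item[(B)] $v_j=\theta_j$ for $k\le j\le N$, with fixed $(k,\xi,\mu)$. Here $\beta_j:=(1+|\nabla u_j(X_j)|)\mathbf 1_{\{j>k\}}$.
\end{itemize}
In both cases, put
\[
G_j:=\nabla v_j(X_j),\quad \bar G_j:=\e_{t_j}G_{j+1},\quad V_j:=\e_{t_j}|G_{j+1}-\bar G_j|^2,\quad e_j:=h_j|\bar G_j|^2+V_j+h_j\beta_j^2.
\]
Gaussian integration by parts gives
\begin{equation}\label{ibp}
Q_jv_{j+1}(X_j)=\bar G_j\,\sigma(t_j,X_j).
\end{equation}
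The Jacobian of one Euler step is $\mathsf J=I+h_j\nabla b+\sum_{\nu=1}^d\nabla\sigma^{(\nu)}\Delta W_j^\nu$, where $\sigma^{(\nu)}$ is the $\nu$-th column of $\sigma$. At the point $X_j$ we have $\nabla P_jv_{j+1}=\e_{t_j}[G_{j+1}\mathsf J]$ and $h_j\nabla Q_jv_{j+1}=\e_{t_j}[G_{j+1}\mathsf J\otimes\Delta W_j]$. Splitting $G_{j+1}$ into $\bar G_j$ and $G_{j+1}-\bar G_j$, we get
\begin{equation}\label{onestep}
|\nabla P_jv_{j+1}(X_j)-\bar G_j|+h_j|\nabla Q_jv_{j+1}(X_j)|\le C\big(h_j|\bar G_j|+\sqrt{h_jV_j}\big).
\end{equation}
Therefore, in both cases,
\begin{equation}\label{drift}
|G_j-\bar G_j|\le C\big(h_j|\bar G_j|+\sqrt{h_jV_j}+h_j\beta_j\big)\le C\sqrt{h_je_j}.
\end{equation}
Lemma \ref{Lem_energy}, applied to the chain started at time $t_i$, now yields
\begin{equation}\label{energy}
|G_i|^2+|\bar G_i|^2+\e_{t_i}\sum_{j\ge i}e_j\le
\begin{cases}
C\,\e_{t_i}|\nabla f(X_\ell)|^2&\text{in case (A)},\\[2pt]
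C\big(1+\e_{t_i}\sum_{j\ge i}h_j\beta_j^2\big)&\text{in case (B)}.
\end{cases}
\end{equation}

\begin{prop}\label{Prop_basic}
For the scheme started at any $(t_i,x)$, the following hold.
\begin{itemize}
\item[(i)] $\e\sum_{i\le\ell<N}h_\ell|\nabla u_\ell(X_\ell)|^2\le C$.
\item[(ii)] The functions $\theta_j$ are $C$-Lipschitz for all values of the parameters. The map $x\mapsto\e[\sY(\cdot)]$ is $C$-Lipschitz from $\real^n$ to $L^2(t_i,T;\real^m)$.
\item[(iii)] $|u_i(x)|+|\sZ(\cdot,t_i)|_{t_{i+1}}+|Q_j\theta_{j+1}(x)|\le C\br x$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{Lem_energy}, replacing $(\xi,\mu)$ by $(\tilde\xi,\tilde\mu)$ changes $\theta_k(y)$ by at most $C(|\xi-\tilde\xi|+\sum_\ell h_\ell|\mu_\ell-\tilde\mu_\ell|)$. Hence
\begin{equation}\label{gradu}
|\nabla u_k(y)|\le|\nabla\theta_k(y)|+C+C\sum_{k<\ell<N}h_\ell|\nabla\lambda_{\ell,k}(y)|,
\end{equation}
where the parameters of $\theta_k$ are held fixed when we differentiate. Put $a_k:=\|\nabla u_k(X_k)\|^2$ and $\eta_{\ell,k}:=\|\nabla\lambda_{\ell,k}(X_k)\|$. By \eqref{gradu} and case (B) of \eqref{energy},
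\[
a_k\le C\Big\{1+\sum_{k<\ell<N}h_\ell a_\ell+\Big(\sum_{k<\ell<N}h_\ell\eta_{\ell,k}\Big)^2\Big\}.
\]
By \eqref{onestep} and case (A) of \eqref{energy} with $f=u_\ell$, we have $\sum_{i\le k<\ell}h_k\eta_{\ell,k}^2\le Ca_\ell$. Apply Lemma \ref{Lem_Gron}(i) to the corresponding step functions, extended by zero. This proves (i).

Case (B) of \eqref{energy} now gives $|\nabla\theta_j|\le C$. Summing case (A) for $f=u_\ell$ with the weights $h_\ell$ gives
\begin{equation}\label{sumG}
\sum_{i\le\ell<N}h_\ell|\nabla P_{i,\ell}u_\ell(x)|^2+\sum_{i<\ell<N}h_\ell\Big\{|\bar G_i^{(\ell)}|^2+\e\sum_{i\le j<\ell}e_j^{(\ell)}\Big\}\le C,
\end{equation}
where the superscript $(\ell)$ indicates that $f=u_\ell$. This proves (ii). Together with \eqref{ibp}, it also bounds the last two terms in (iii). Taking expectations along row $t_i$, we then get
\[
|u_i(x)|\le C\br x+C\sum_{i<\ell<N}h_\ell\,\e|u_\ell(X_\ell)|.
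\]
Gronwall's inequality for $\sup_x|u_i(x)|/\br x$ completes the proof.
\end{proof}

For $s\ge\tau^*(t)$, denote the driver of the scheme by
\[
\mathsf g(t,s):=g(\tau(t),\tau(s),\Theta(t,s)),\qquad \Theta(t,s):=(\sX(t),\sX(s),\sY(s),\sZ(t,s),\sZ(s,t)).
\]
Proposition \ref{Prop_basic} implies that
\begin{equation}\label{short}
\int_{\tau^*(t)}^T\|\br{\Theta(t,s)}\|^2\rd s\le C\br x^2,\qquad
\|Y^\pi(t_k,t_\ell)-Y^\pi(t_k,t_k)\|\le C(t_\ell-t_k)^{1/2}\br x\quad(k\le\ell).
\end{equation}
For the second bound, note that the $j$-th martingale increment of the row has conditional variance at most $Ch_j\br{X_j}^2$, because $\theta_{j+1}$ is Lipschitz. The drift is controlled by the first bound.

\subsection{Time regularity of the martingale integrands}

\begin{lemm}\label{Lem_int}
Let $(\zeta_j)$ be one of the following sequences:
\begin{itemize}
\item[(a)] $\zeta_j=Q_{j,\ell}f(X_j)$ for $j<\ell$, where $f$ is $C^1$ and $|\nabla f|\le1$;
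\item[(b)] $\zeta_j=Z^\pi(t_{k_0},t_j)$ for $j\ge k_0$, where $k_0$ is fixed;
\item[(c)] $\zeta_j=\sZ(\cdot,t_j)$, in which case $|\cdot|$ below stands for $|\cdot|_{t_{j+1}}$.
\end{itemize}
Then there are random variables $e_j\ge0$ with $\e_{t_k}\sum_{j\ge k}e_j\le C$ for all $k$, such that for $k\le j$,
\begin{align}
|\e_{t_k}\zeta_j-\zeta_k|&\le C(t_{j+1}-t_k)^{1/2}\br{X_k},\label{R1}\\
\e_{t_k}|\zeta_j-\zeta_k|^2&\le C\br{X_k}^2\Big(t_j-t_k+\e_{t_k}\sum_{r=k}^je_r\Big).\label{R2}
\end{align}
\end{lemm}

\begin{proof}
In cases (a) and (b), take the $e_j$ of (A) and (B), conditioning on $\cF_{t_{k_0}}$ in case (b). By \eqref{energy} and Proposition \ref{Prop_basic}, they have the stated property, and $|\bar G_j|\le C$. With $\sigma_j:=\sigma(t_j,X_j)$, formula \eqref{ibp} gives
\[
\zeta_j-\zeta_k=\Big\{\sum_{r=k}^{j-1}(G_{r+1}-\bar G_r)-\sum_{r=k+1}^j(G_r-\bar G_r)\Big\}\sigma_k+\bar G_j(\sigma_j-\sigma_k).
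\]
Given $\cF_{t_k}$, the first sum has mean zero and second moment $\e_{t_k}\sum_{r=k}^{j-1}V_r$. By \eqref{drift}, the square of the second sum is at most $C(t_{j+1}-t_k)\sum_{r=k}^je_r$. Finally, $|\sigma_k|\le C\br{X_k}$ and $\e_{t_k}|\sigma_j-\sigma_k|^2\le C(t_j-t_k)\br{X_k}^2$. Both estimates follow.

In case (c), apply the same identity to the vector whose components are the sequences (A) with $f=\sqrt{h_\ell}\,u_\ell$, $j<\ell<N$. Take $e_r:=\sum_{r<\ell<N}h_\ell e_r^{(\ell)}$. The required bounds on $\bar G_j$ and $e_r$ are those of \eqref{sumG}.
\end{proof}

For mesh points $r_1<r_2$, define the regression
\[
\Phi_{r_1,r_2}(s):=\frac1{r_2-r_1}\e_{r_1}\big[\sY(s)(W(r_2)-W(r_1))^\top\big]=\frac1{r_2-r_1}\e_{r_1}\int_{r_1}^{r_2}\sZ(s,t)\rd t,\qquad s\in[r_2,T).
\]

\begin{lemm}\label{Lem_regr}
For the scheme started at $(t_i,x)$ and mesh points $t_i\le t\le r_1<r_2$,
\[
\big\|\,|\sZ(\cdot,t)-\Phi_{r_1,r_2}|_{r_2}\big\|\le C\br x\Big\{(r_2-t)^{1/2}+\Big(\frac{r_1-t}{r_2-r_1}\Big)^{1/2}\Big\}.
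\]
\end{lemm}

\begin{proof}
Averaging \eqref{R1} bounds $\sZ(\cdot,t)-\e_t\Phi_{r_1,r_2}$ by the first term. By Proposition \ref{Prop_basic}(ii), $\e_{r_2}\sY(\cdot)$ is a $C$-Lipschitz function of $\sX(r_2)$ with values in $L^2(r_2,T;\real^m)$. By \eqref{Bessel}, $\Phi_{r_1,r_2}$ is then a $C(r_2-r_1)^{-1/2}$-Lipschitz function of $\sX(r_1)$. Since $\|\sX(r_1)-\sX(t)\|\le C(r_1-t)^{1/2}\br x$, the second term bounds $\Phi_{r_1,r_2}-\e_t\Phi_{r_1,r_2}$.
\end{proof}

\subsection{Time regularity of the diagonal}

\begin{prop}\label{Prop_time}
Let $t,t+\delta\in\pi$ with $\delta\ge|\pi|/2$, and start the scheme at $(t,x)$. Let $r^*$ be the first mesh point not less than $(t+2\delta)\wedge T$. Then
\begin{equation}\label{time1}
\|\sY(t+\delta)-\sY(t)\|\le C\sqrt\delta\br x+C\int_{r^*}^T\|\sZ(s,t+\delta)-\sZ(s,t)\|\rd s,
\end{equation}
and the integral can be omitted if $g$ does not depend on $z_2$. If $\pi$ contains all the points $t+2^j\delta<T$, $j\ge1$, then
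\begin{equation}\label{time2}
\|\sY(t+\delta)-\sY(t)\|\le C\omega(\delta)\br x.
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{Lem_energy} on $[r^*,T]$ to the difference of the rows $t+\delta$ and $t$. By (H), \eqref{F1} and the first bound in \eqref{short}, the right-hand side of \eqref{time1} bounds $\|Y^\pi(t+\delta,r^*)-Y^\pi(t,r^*)\|$. The integral comes only from the variable $z_2$. The second bound in \eqref{short} then gives \eqref{time1}.

To prove \eqref{time2}, we may assume that $r^*=t+2\delta<T$. Fix $\varrho=2^j\delta$ with $j\ge1$ and $t+\varrho<T$, and regard $\sY(\cdot)$ as a random element of $L^2(t+\varrho,T;\real^m)$. For $r\in\{2\delta,4\delta,\dots,\varrho\}$, put $M_r:=\e_{t+r}\sY(\cdot)$ and $B_r:=W(t+r)-W(t)$. By Proposition \ref{Prop_basic}(ii), $M_r$ is a $C$-Lipschitz function of $\sX(t+r)$. Replacing $\sX(t+r)$ by $x+\sigma(t,x)B_r$ and using \eqref{F1}, we can write
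\begin{equation}\label{freeze}
M_r=\phi_r(B_r)+\epsilon_r,\qquad\|\epsilon_r\|\le Cr\br x,
\end{equation}
with a deterministic function $\phi_r$.

Let $\mathcal J$ be the orthogonal projection onto the Wiener chaoses of order at least two, and put $R_r:=\|\mathcal JM_r\|$. Then $R_\varrho\le\|M_\varrho-\e M_\varrho\|\le C\sqrt\varrho\br x$. The $\nu$-th chaos kernel of a function of $B_{2r}$ is constant on $[t,t+2r]^\nu$. The operator $\e_{t+r}$ restricts this kernel to $[t,t+r]^\nu$, which multiplies its norm by $2^{-\nu/2}$. Since $M_r=\e_{t+r}M_{2r}$, it follows from \eqref{freeze} that
\[
R_r\le\tfrac12\|\mathcal J\phi_{2r}(B_{2r})\|+\|\epsilon_{2r}\|\le\tfrac12R_{2r}+Cr\br x.
\]
Dividing by $r$ and iterating, we get $R_{2\delta}\le C\delta(\varrho^{-1/2}+j)\br x$.

The first chaos component of $\phi_{2\delta}(B_{2\delta})$ is $\Lambda B_{2\delta}$ for some deterministic $\Lambda\in L^2(t+\varrho,T;\real^{m\times d})$. Thus
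\[
\|M_{2\delta}-\e M_{2\delta}-\Lambda B_{2\delta}\|\le C\delta(\varrho^{-1/2}+j)\br x.
\]
By \eqref{Bessel}, both $\Phi_{t,t+\delta}$ and $\Phi_{t+\delta,t+2\delta}$ lie within $C\sqrt\delta(\varrho^{-1/2}+j)\br x$ of $\Lambda$ in the norm $\|\,|\cdot|_{t+\varrho}\|$. By Lemma \ref{Lem_regr}, so do $\sZ(\cdot,t)$ and $\sZ(\cdot,t+\delta)$. The Cauchy--Schwarz inequality gives
\[
\int_{t+\varrho}^{(t+2\varrho)\wedge T}\|\sZ(s,t+\delta)-\sZ(s,t)\|\rd s\le C\sqrt\delta\,(1+j\sqrt\varrho)\br x.
\]
We have $j\le\log_2(T/\delta)$, and the numbers $\sqrt\varrho$ sum to at most $C$. Summing over $j$ proves \eqref{time2}.
\end{proof}

\section{Comparison of two meshes}\label{sec_two}

Let $\pi\subset\pi'$ and $h:=|\pi|$. Primed symbols refer to $\pi'$. Start the two schemes at the same time $t_i\in\pi$, from $x$ and $x'$ respectively, and put
\begin{gather*}
w:=\br x+\br{x'},\qquad\varepsilon:=\sqrt h\,w+|x-x'|,\\
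A(t):=\|\sY'(t)-\sY(t)\|,\qquad D(t):=\int_{\tau^*(t)}^T\|\sZ'(s,t)-\sZ(s,t)\|\rd s,\qquad t\in[t_i,T).
\end{gather*}
By \eqref{F1} and \eqref{F2}, we have $\|\sX'(t)-\sX(t)\|\le C\varepsilon$ for all $t\in[t_i,T]$. For a process $\zeta$, let $\Pi\zeta$ be the step process equal to $h_k^{-1}\e_{t_k}\int_{t_k}^{t_{k+1}}\zeta(r)\rd r$ on $[t_k,t_{k+1})$. Then $\cZ=\Pi\cZ'$.

\begin{lemm}\label{Lem_proj}
Let $f$ be $1$-Lipschitz, $r\in\pi\cap[t_i,T]$ and $t\in[t_i,T)$. Each of the quantities
\begin{gather*}
\int_{t_i}^r\big\|(I-\Pi)[\cZ'f(\sX'(r))](s)\big\|^2\rd s,\qquad
\int_{\tau^*(t)}^T\big\|(I-\Pi)[\sZ'(t,\cdot)](s)\big\|^2\rd s,\\
\int_{t_i}^T\int_{t_i}^{\tau(s)}\big\|(I-\Pi)[\sZ'(s,\cdot)](v)\big\|^2\rd v\rd s
\end{gather*}
is at most $Chw^2$.
\end{lemm}

\begin{proof}
After mollifying $f$, these are the cases (a), (b) and (c) of Lemma \ref{Lem_int} for $\pi'$. On each cell of $\pi$, the value of $\Pi\zeta$ is the best approximation of $\zeta$ by a variable which is measurable at the left endpoint. We may therefore replace it by the value of $\zeta$ at that endpoint. By \eqref{R2}, each quantity is then at most $Chw^2+Ch\,\e\sum_jw_je_j$, where $j$ runs over the indices of $\pi'$ and $w_j:=\max_{l\le j}\br{X'_l}^2$. The sequence $(w_j)$ is adapted and increasing. Taking it to be zero before the starting time, we get
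\[
\e\sum_jw_je_j=\e\sum_l(w_l-w_{l-1})\,\e_{t'_l}\sum_{j\ge l}e_j\le C\,\e\max_lw_l\le Cw^2.\qedhere
\]
\end{proof}

\begin{lemm}\label{Lem_row}
For every $t\in[t_i,T)$,
\[
A(t)+\Big(\int_{\tau^*(t)}^T\|\sZ'(t,s)-\sZ(t,s)\|^2\rd s\Big)^{1/2}\le C\Big\{\varepsilon+\int_t^TA(s)\rd s+D(t)\Big\}.
\]
The term $D(t)$ can be omitted if $g$ does not depend on $z_2$.
\end{lemm}

\begin{proof}
Let $t\in[t_k,t_{k+1})$. Let $y$ be the row $t_k$ for $\pi$, and let $y'$ be the row $\tau'(t)$ for $\pi'$. For $\ell>k$ and $s\in[t_\ell,t_{\ell+1})$, put $\hat z(s):=h_\ell^{-1}\e_{t_\ell}[y'(t_{\ell+1})\Delta W_\ell^\top]$. Decomposing $y'$ on this cell into its drift and its martingale part gives
\[
\hat z(s)=\Pi[\sZ'(t,\cdot)](s)-h_\ell^{-1}\e_{t_\ell}\Big[\int_{t_\ell}^{t_{\ell+1}}\mathsf g'(t,r)\rd r\ \Delta W_\ell^\top\Big].
\]
By Lemma \ref{Lem_proj}, \eqref{Bessel} and \eqref{short},
\begin{equation}\label{zhat}
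\int_{t_{k+1}}^T\|\sZ'(t,s)-\hat z(s)\|^2\rd s\le Chw^2.
\end{equation}
The differences $\Delta_\ell:=y'(t_\ell)-y(t_\ell)$, $\ell>k$, satisfy $\|\Delta_N\|\le C\varepsilon$ and
\[
\Delta_\ell-\e_{t_\ell}\Delta_{\ell+1}=\e_{t_\ell}\int_{t_\ell}^{t_{\ell+1}}\{\mathsf g'(t,s)-\mathsf g(t,s)\}\rd s.
\]
Their integrand on $\pi$ is $\hat z-\sZ(t,\cdot)$. By (H), $|\mathsf g'(t,s)-\mathsf g(t,s)|$ is at most $L|\hat z(s)-\sZ(t,s)|$ plus a constant times
\begin{multline*}
\sqrt h\br{\Theta(t,s)}+|\sX'(t)-\sX(t)|+|\sX'(s)-\sX(s)|+|\sZ'(t,s)-\hat z(s)|\\
+|\sY'(s)-\sY(s)|+|\sZ'(s,t)-\sZ(s,t)|.
\end{multline*}
The last term is absent if $g$ does not depend on $z_2$. By \eqref{short} and \eqref{zhat}, the $L^2(\Omega)$-norms of the first four terms have integral at most $C\varepsilon$. Lemma \ref{Lem_energy} therefore bounds $\|\Delta_{k+1}\|$ and the $L^2$-norm of $\hat z-\sZ(t,\cdot)$ by the required quantity. We conclude with \eqref{zhat} and the inequality $A(t)\le\|\Delta_{k+1}\|+C\sqrt h\,w$, which follows from \eqref{short}.
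\end{proof}

The first assertion of the next proposition is a two-mesh version of Theorem \ref{Thm_HT} with arbitrary initial data. The second one is the pointwise estimate on which the paper rests.

\begin{prop}\label{Prop_comp}
We have $\int_{t_i}^TA(t)^2\rd t\le C\varepsilon^2$. Moreover, for every $t\in[t_i,T)$ and $\delta\in[h,T]$,
\begin{equation}\label{key}
A(t)+D(t)\le C\big(\sqrt\delta\,w+\varepsilon/\sqrt\delta\big).
\end{equation}
\end{prop}

\begin{proof}
Put $\eta(s,t):=\|\sZ'(s,t)-\sZ(s,t)\|$ for $t_i\le t<\tau(s)$, and $\eta(s,t):=0$ otherwise. Then $D(t)=\int_t^T\eta(s,t)\rd s$. On $[t_i,\tau(s))$ we have
\[
\sZ'(s,\cdot)-\sZ(s,\cdot)=(I-\Pi)\sZ'(s,\cdot)+\cZ\big(\sY'(s)-\sY(s)\big).
\]
Hence $\int_0^s\eta(s,t)^2\rd t\le2A(s)^2+2c(s)$, where $\int c(s)\rd s\le Chw^2$ by Lemma \ref{Lem_proj}. The first assertion follows from Lemma \ref{Lem_row} and Lemma \ref{Lem_Gron}(i) with $a=A^2$.

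By Lemma \ref{Lem_row}, it now suffices to prove \eqref{key} for $D(t)$. Let $r_1:=\tau^*(t)$, and let $r_2$ be the first point of $\pi$ not less than $(r_1+\delta)\wedge T$. Then $r_2-r_1\le2\delta$. By Proposition \ref{Prop_basic}(iii) and the Cauchy--Schwarz inequality, the interval $[r_1,r_2]$ contributes at most $C\sqrt\delta\,w$ to $D(t)$.

If $r_2<T$, then $r_2-r_1\ge\delta$. Apply Lemma \ref{Lem_regr} to each scheme, at $\tau(t)$ and $\tau'(t)$ respectively. This replaces $\sZ(\cdot,t)$ and $\sZ'(\cdot,t)$ on $[r_2,T)$ by $\Phi_{r_1,r_2}$ and $\Phi'_{r_1,r_2}$, at a cost of $Cw(\sqrt\delta+\sqrt{h/\delta})$. By \eqref{Bessel},
\[
\int_{r_2}^T\|\Phi'_{r_1,r_2}(s)-\Phi_{r_1,r_2}(s)\|\rd s\le\delta^{-1/2}\int_{r_2}^TA(s)\rd s\le C\varepsilon/\sqrt\delta.
\]
This proves \eqref{key}.
\end{proof}

\begin{lemm}\label{Lem_Z}
Start both schemes at $(0,x)$. Let $t\in[t_k,t_{k+1})$, and let $\phi:\real^n\to\real^m$ be $K$-Lipschitz. Then
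\[
\Big(\int_0^T\|\sZ'(t,s)-\sZ(t,s)\|^2\rd s\Big)^{1/2}\le C\Big\{(1+K)\sqrt h\br x+D(t)+\|\sY(t)-\phi(\sX'(t_k))\|\Big\}.
\]
The term $D(t)$ can be omitted if $g$ does not depend on $z_2$.
\end{lemm}

\begin{proof}
Lemma \ref{Lem_row} and the first assertion of Proposition \ref{Prop_comp} bound $A(t)$ and the contribution of $[t_{k+1},T]$. With $y$ and $y'$ as in the proof of Lemma \ref{Lem_row}, put
\[
F:=y(t_{k+1}),\qquad F':=y'(t_{k+1})+\int_{(\tau')^*(t)}^{t_{k+1}}\mathsf g'(t,s)\rd s,\qquad F_0:=\phi(\sX'(t_k)).
\]
On $[0,t_{k+1})$ we have $\sZ(t,\cdot)=\cZ F$ and $\sZ'(t,\cdot)=\cZ'F'$, so that
\[
\sZ'(t,\cdot)-\sZ(t,\cdot)=\cZ'(F'-F_0)+(I-\Pi)\cZ'F_0+\cZ(F_0-F).
\]
The middle term vanishes after $t_k$, and its norm is at most $CK\sqrt h\br x$ by Lemma \ref{Lem_proj}. For the other two terms, use that $\cZ$ and $\cZ'$ are contractions, and that $\|F-\sY(t)\|+\|F'-\sY'(t)\|\le C\sqrt h\br x$ by \eqref{short}.
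\end{proof}

\section{Main results}\label{sec_main}

\subsection{Statements of the main results}

We now assume only (H). Let $(Y,Z)$ be the adapted M-solution of \eqref{BSVIE}.

\begin{theo}\label{Thm_reg}
There is a continuous function $u:[0,T]\times\real^n\to\real^m$ with
\[
|u(t,y)|\le C\br y,\qquad|u(t,y)-u(t,y')|\le C(\br y+\br{y'})^{1/2}|y-y'|^{1/2},
\]
such that $Y(t)=u(t,X(t))$ a.s.\ for a.e.\ $t$. This version of $Y$ satisfies
\begin{equation}\label{modulus}
\Big\|\sup_{t\le r\le t+\delta}|Y(r)-Y(t)|\Big\|_p\le C_p\br x\,\omega(\delta),\qquad0\le t<t+\delta\le T,\quad p\in[1,\infty).
\end{equation}
For every $\gamma\in(0,1/2)$, the $\gamma$-H\"older seminorm of its paths has $L^p(\Omega)$-norm at most $C_{p,\gamma}\br x$.
\end{theo}

From now on, $Y$ denotes this continuous version.

\begin{theo}\label{Thm_up}
For every mesh $\pi$ and all $p\in[1,\infty)$ and $q\in[1,\infty]$,
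\[
\big\|\,\|Y-\sY^\pi\|_{L^q(0,T)}\big\|_p+\|\mathcal E_Z^\pi\|_{L^q(0,T)}\le C_p\br x|\pi|^{\alpha(q)}.
\]
In particular, $\big\|\sup_{t<T}|Y(t)-\sY^\pi(t)|\big\|_p\le C_p\br x|\pi|^{1/4}$.
\end{theo}

An \emph{$N$-point approximation} is a measurable process $\widehat Y$ such that each $\widehat Y(t)$ is a measurable function of the same observations $W(s_1),\dots,W(s_N)$. Each site $s_j\in[0,T]$ may be a measurable function of the preceding observations. The scheme on the uniform mesh with $|\pi|=T/N$ is an example.

\begin{theo}\label{Thm_low}
Let $T=3$, $m=n=d=1$, $x=0$, $b=0$ and $g=z_2$. There are a $1/2$-H\"older function $\sigma=\sigma(t)$, functions $\varphi$ and $\varphi_N$ which are $1$-Lipschitz and bounded by $1$, and constants $c,N_0>0$ with the following property. For all $N\ge N_0$, all $N$-point approximations $\widehat Y$ and all $q\in[2,\infty]$,
\[
\e\|Y-\widehat Y\|_{L^q(0,T)}\ge
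\begin{cases}
cN^{-\alpha(q)}&\text{if }\psi(t,x_1,x_2)=\varphi_N(x_2),\\
cN^{-\alpha(q)}(\log N)^{-2}&\text{if }\psi(t,x_1,x_2)=\varphi(x_2).
\end{cases}
\]
\end{theo}

All these equations satisfy (H) with the same $L$. The first bound shows that Theorem \ref{Thm_up} is sharp over this class up to a constant. The second shows that the exponent is sharp for one fixed equation. The range $q<2$ and the estimate for $Z$ are treated in Remark \ref{Rem_low}.

Order $1/2$ is restored by the following condition.
\begin{itemize}
\item[(E)] $L^{-1}I_n\le\sigma\sigma^\top(t,y)\le LI_n$ for all $(t,y)$.
\end{itemize}

\begin{theo}\label{Thm_ell}
Suppose that {\rm(E)} holds or that $g$ does not depend on $z_2$. Then $u(t,\cdot)$ is $C$-Lipschitz, and \eqref{modulus} holds with $\sqrt\delta$ in place of $\omega(\delta)$. For every mesh $\pi$ and every $p\in[1,\infty)$,
\[
\Big\|\max_k|Y(t_k)-Y^\pi(t_k,t_k)|\Big\|_p+\sup_{t}\|Y(t)-\sY^\pi(t)\|_p+\|\mathcal E_Z^\pi\|_{L^\infty(0,T)}\le C_p\br x^2|\pi|^{1/2}.
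\]
\end{theo}

\begin{rem}
We do not know whether the logarithm in \eqref{modulus} can be removed under (H) alone. It has no effect on the rates in Theorem \ref{Thm_up}.
\end{rem}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem \ref{Thm_reg}]
Put $u(T,y):=\psi(T,y,y)$. For $t<T$ and a mesh $\pi$ containing $t=t_k$, write $u_t^\pi:=u_k$. Given two such meshes, compare each with their union by \eqref{key}, starting at $(t,y)$ and taking $\delta=\sqrt{Th}$. This shows that $u_t^\pi(y)$ has a limit $u(t,y)$ as $|\pi|\to0$. Proposition \ref{Prop_basic}(iii) gives $|u(t,y)|\le C\br y$.

Write $w=\br y+\br{y'}$ and $h=|\pi|$. Letting $|\pi'|\to0$ in \eqref{key} with $\delta=\sqrt{Th}$, we obtain
\begin{equation}\label{upi}
|u(t_k,y')-u_k(y)|\le C\big(h^{1/4}w+h^{-1/4}|y-y'|\big).
\end{equation}
Letting both mesh sizes tend to zero with $\delta$ fixed, we obtain
\begin{equation}\label{uhol}
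|u(t,y')-u(t,y)|\le C\big(\sqrt\delta\,w+|y-y'|/\sqrt\delta\big),\qquad\delta\in(0,T].
\end{equation}
Both inequalities are clear at time $T$. The choice $\delta=T|y-y'|/w$ gives the H\"older estimate in space.

By \eqref{upi} and \eqref{F2}, we can pass to the limit in \eqref{time2} along meshes which contain the required points. This gives
\begin{equation}\label{utime}
\|u(t+\delta,X^{t,y}(t+\delta))-u(t,y)\|\le C\omega(\delta)\br y.
\end{equation}
Together with the estimate in space, it yields $|u(t+\delta,y)-u(t,y)|\le C\delta^{1/4}\br y$. Hence $u$ is continuous. By \eqref{upi}, \eqref{utime} and \eqref{F2}, the scheme started at $(t,y)$ satisfies
\begin{equation}\label{limit}
\sup_{s\in[t,T]}\|\sY^\pi(s)-u(s,X^{t,y}(s))\|\to0\qquad\text{as }|\pi|\to0.
\end{equation}
Theorem \ref{Thm_HT} therefore identifies $u(\cdot,X(\cdot))$ as a version of $Y$.

By \eqref{utime} and the Markov property, Lemma \ref{Lem_Garsia} applies to this version on $[t,t+\delta]$ with $\Gamma=C\omega(\delta)\sup_s\br{X(s)}$. This proves \eqref{modulus}. The last assertion follows from Kolmogorov's criterion.
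\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_up}]
We may assume that $p>2$. By H\"older's inequality, it suffices to treat $q=2$ and $q=\infty$, since $\frac12\cdot\frac2q+\frac14(1-\frac2q)=\alpha(q)$ for $q\ge2$. Put $h:=|\pi|$ and
\[
\Xi:=\sup_t\br{X(t)}+\max_k\br{X_k}+h^{-1/2}\max_k|X(t_k)-X_k|.
\]
By \eqref{F1} and \eqref{F2}, $\|\Xi\|_p\le C_p\br x$.

\emph{The estimate for $Y$ with $q=\infty$.} By \eqref{upi}, $\max_k|Y(t_k)-\sY(t_k)|\le Ch^{1/4}\Xi$. By Theorem \ref{Thm_reg} with $\gamma=1/4$, we have $\|\sup_t|Y(t)-Y(\tau(t))|\|_p\le C_p\br xh^{1/4}$.

\emph{The estimate for $Y$ with $q=2$.} Let $U(t):=\int_0^t|Y(s)-\sY(s)|^2\rd s$. Let $|\pi'|\to0$ in the first assertion of Proposition \ref{Prop_comp}, using \eqref{limit}. The Markov property then gives
\[
\e_{t_k}[U(T)-U(t_k)]\le C\big\{h(\br{X(t_k)}+\br{X_k})^2+|X(t_k)-X_k|^2\big\}\le Ch\,\Xi^2.
\]
Since $u$ and $u_k$ have linear growth, also $U(\tau^*(t))-U(t)\le Ch\,\Xi^2$. Thus $\e_t[U(T)-U(t)]\le\e_t[Ch\,\Xi^2]$ for all $t$. Lemma \ref{Lem_Garsia} yields $\|U(T)\|_{p/2}\le C_ph\br x^2$.

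\emph{The estimate for $Z$ with $q=\infty$.} Let $t\in[t_k,t_{k+1})$. By \eqref{uhol} with $\delta=\sqrt{Th}$, there is $K\le Ch^{-1/4}$ such that
\[
|u(t_k,y)-u(t_k,y')|\le Ch^{1/4}\br y+K|y-y'|.
\]
Define, component by component, $\phi(y):=\inf_{y'}\{u(t_k,y')+K|y-y'|\}$. Then $\phi$ is $CK$-Lipschitz and $|\phi(y)-u(t_k,y)|\le Ch^{1/4}\br y$. By \eqref{upi}, $\|\sY(t)-\phi(\sX'(t_k))\|\le Ch^{1/4}\br x$ for every $\pi'\supset\pi$. Lemma \ref{Lem_Z} and \eqref{key} now give
\[
\int_0^T\|\sZ'(t,s)-\sZ(t,s)\|^2\rd s\le C\br x^2h^{1/2}.
\]
By Theorem \ref{Thm_HT}, there is a sequence of refinements along which $\mathcal E_Z^{\pi'}(t)\to0$ for a.e.\ $t$. Hence $\mathcal E_Z^\pi(t)\le C\br xh^{1/4}$ for a.e.\ $t$.

\emph{The estimate for $Z$ with $q=2$.} This is Theorem \ref{Thm_HT} if $h\le\delta_0$. For $h>\delta_0$ it follows from the case $q=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_ell}]
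Put $h:=|\pi|$. In both cases we claim that $u(t,\cdot)$ is $C$-Lipschitz, that \eqref{utime} holds with $\sqrt\delta$ in place of $\omega(\delta)$, and that
\[
|u(t_k,y)-u_k(y)|\le C\sqrt h\br y^2.
\]
If $g$ does not depend on $z_2$, then Lemma \ref{Lem_row} and Proposition \ref{Prop_comp} give $A(t)\le C\varepsilon$, and \eqref{time1} holds without the integral. The claims follow by passing to the limit as before. Under (E), they follow from Proposition \ref{Prop_ell} by passing to the limit along quasi-uniform refinements.

Lemma \ref{Lem_Garsia} now gives \eqref{modulus} with $\sqrt\delta$. The estimates for $Y$ follow from this, from \eqref{F2}, and from
\[
|Y(t_k)-Y^\pi(t_k,t_k)|\le C|X(t_k)-X_k|+C\sqrt h\br{X_k}^2.
\]
For $Z$, apply Lemma \ref{Lem_Z} with $\phi=u(t_k,\cdot)$. Under (E), Proposition \ref{Prop_ell}(iii) bounds $D(t)$. Then pass to the limit as in the preceding proof.
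\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{Thm_low}]
Let $\kappa(t):=\sum_{j\ge0}2^{-j/2}\operatorname{dist}(2^jt,\mathbb Z)$ be the Takagi--Landsberg function, and put
\[
\sigma(t):=1+\kappa(t)\quad(0\le t\le1),\qquad\sigma(t):=\sqrt{(2-t)_+}\quad(1\le t\le3).
\]
We have $\kappa(1)=0$ and $\sum_j2^{-j/2}\min\{2^jr,1\}\le C\sqrt r$. Hence $\sigma$ is $1/2$-H\"older. The forward process is $X(t)=\int_0^t\sigma(s)\rd W(s)$.

\emph{Step 1: an explicit solution.} Let $\Sigma(t):=\int_t^3\sigma(s)^2\rd s$. For $\xi\in\real$, put
\[
M_\xi(t):=e^{\ii\xi X(t)-\xi^2\Sigma(t)/2},\qquad
I_\xi(t):=\int_t^3\exp\Big(\ii\xi\int_t^s\sigma(r)\rd r\Big)\rd s,\qquad y_\xi(t):=1+\ii\xi\sigma(t)I_\xi(t).
\]
Then $\mathrm dM_\xi=\ii\xi\sigma M_\xi\rd W$. Also $I_\xi'=-y_\xi$, so that $I_\xi(t)=\int_t^3y_\xi(s)\rd s$. Direct substitution shows that
\[
Y_\xi(t):=y_\xi(t)M_\xi(t),\qquad Z_\xi(t,s):=\ii\xi\sigma(s)M_\xi(s)\big\{y_\xi(t)\mathbf 1_{\{s<t\}}+\mathbf 1_{\{s\ge t\}}\big\}
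\]
is the complex-valued adapted M-solution for the free term $e^{\ii\xi X(3)}$.

Let $a_l\ge0$, $l\ge2$, satisfy $\sum_la_l\le1$, and take $\psi(t,x_1,x_2)=\sum_la_l2^{-l}\cos(2^lx_2)$. This function is $1$-Lipschitz and bounded by $1$. We have $|y_\xi|\le C|\xi|$ for $|\xi|\ge1$, and the $L^2$-norm of $Z_\xi$ satisfies the same bound by It\^o's isometry. Hence the solutions can be superposed:
\begin{equation}\label{series}
Y(t)=\sum_{l\ge2}a_l2^{-l-1}\big\{Y_{2^l}(t)+Y_{-2^l}(t)\big\}.
\end{equation}
The series converges uniformly, so this is the continuous version.

\emph{Step 2: the unobserved part of $X(t)$.} The function $\kappa$ is not affine. Its squared distance $c_0$ in $L^2(0,1)$ from the affine functions is therefore positive. On a dyadic interval $[r,r+2^{-j}]\subset[0,1]$, the function $\sigma$ is the sum of an affine function and $2^{-j/2}\kappa(2^j(\cdot-r))$. Its squared $L^2$-distance from the constants on this interval is thus at least $c_04^{-j}$.

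Let $\cG$ be the $\sigma$-field generated by the observations, and fix $t\ge1$. Given $\cG$, the Brownian motion has the same law as if the observed sites had been fixed in advance; this follows by conditioning on one observation at a time. So $X(t)$ is conditionally Gaussian. Its conditional variance $\tilde\eta^2$ is the squared $L^2$-distance of $\sigma\mathbf 1_{[0,t]}$ from the span of $\mathbf 1_{[0,s_1]},\dots,\mathbf 1_{[0,s_N]}$. Choose $j$ with $2N\le2^j<4N$. At least half of the dyadic subintervals of $[0,1]$ of length $2^{-j}$ have no site in their interior. Therefore
\begin{equation}\label{condvar}
\tilde\eta^2\ge c_02^{-j-1}\ge\eta^2,\qquad\text{where }\eta^2:=\frac{c_0}{8N}.
\end{equation}

We next make the conditional variance deterministic. The variables $\nu_1:=(X(t)-\e[X(t)|\cG])/\tilde\eta$ and $\nu_2:=W(4)-W(3)$ are independent standard normal variables, jointly independent of $\cG$. With $\rho:=\eta/\tilde\eta$, the same is true of
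\[
\nu:=\rho\nu_1+\sqrt{1-\rho^2}\,\nu_2,\qquad\nu^\perp:=\sqrt{1-\rho^2}\,\nu_1-\rho\nu_2.
\]
Let $\widetilde\cG$ be generated by $\cG$ and $\nu^\perp$. Then $X(t)=\widetilde X+\eta\nu$, where $\widetilde X$ is $\widetilde\cG$-measurable and $\nu$ is independent of $\widetilde\cG$. Put $v:=\e[X(t)^2]\ge1$. Comparing characteristic functions shows that $\widetilde X$ is centered Gaussian with variance $v-\eta^2$.

\emph{Step 3: a test variable.} Let $N\ge16$, and choose $\xi=2^J$ with $\sqrt N\le\xi<2\sqrt N$. The variable
\[
\chi:=e^{-\ii\xi X(t)}-e^{-\ii\xi\widetilde X-\xi^2\eta^2/2}
\]
satisfies $|\chi|\le2$ and $\e[\chi|\widetilde\cG]=0$. Hence $2\e|Y(t)-\widehat Y(t)|\ge|\e[Y(t)\chi]|$. For $\xi'\in\real$,
\[
\e\big[e^{\ii\xi'X(t)}\chi\big]=e^{-(\xi'-\xi)^2v/2}\big(1-e^{-\xi\xi'\eta^2}\big).
\]
For $\xi'=\xi$, this is at least $1-e^{-c_0/8}$. For every other $\xi'=\pm2^l$, its absolute value is at most $e^{-\xi^2/8}$. Indeed, $|\xi'-\xi|\ge\xi/2$ if $\xi'>0$, and we use $\eta^2\le v$ if $\xi'<0$.

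Now let $t$ belong to $\mathcal I_N:=[2-2/\xi,\,2-1/\xi]$. Then
\[
\xi^2\Sigma(t)/2\le1,\qquad\sigma(t)\ge\xi^{-1/2},\qquad\xi\int_t^3\sigma(r)\rd r\le2\xi^{-1/2}\le1.
\]
It follows that $|y_\xi(t)|\ge\operatorname{Im}y_\xi(t)\ge\sqrt\xi\cos1$. Inserting these bounds in \eqref{series}, we obtain
\begin{equation}\label{pointlow}
\e|Y(t)-\widehat Y(t)|\ge c_1a_JN^{-1/4}-Ce^{-N/8},\qquad t\in\mathcal I_N,
\end{equation}
with an absolute constant $c_1>0$. By H\"older's inequality,
\[
\e\|Y-\widehat Y\|_{L^q(0,T)}\ge|\mathcal I_N|^{1/q}\inf_{t\in\mathcal I_N}\e|Y(t)-\widehat Y(t)|,
\]
and $|\mathcal I_N|\ge1/(2\sqrt N)$. For $\varphi_N$, take $a_J=1$ and all other $a_l=0$. For $\varphi$, take $a_l=l^{-2}$. This proves both bounds.
\end{proof}

\begin{rem}\label{Rem_low}
\begin{itemize}
\item[(i)] With the same $\sigma$, the choice $\psi=x_2$ and $g=0$ gives $Y=X$. By \eqref{condvar}, $\e|Y(t)-\widehat Y(t)|\ge cN^{-1/2}$ for all $t\in[1,3]$. Thus the exponent $\alpha(q)=1/2$ is also optimal for $q\in[1,2]$.
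\item[(ii)] The estimate for $Z$ in Theorem \ref{Thm_up} is sharp as well. Suppose that $\pi$ has $N-1$ cells. The variable $\e[Y(t)]+\int_0^t\sZ^\pi(t,s)\rd W(s)$ is a function of the values of $W$ at $t$ and at the mesh points. For a.e.\ $t$, its $L^2$-distance from $Y(t)$ is at most $\mathcal E_Z^\pi(t)$. The lower bounds \eqref{pointlow} and (i) therefore hold for $\mathcal E_Z^\pi(t)$ for a.e.\ $t$ in the respective intervals.
\end{itemize}
\end{rem}

\appendix
\section{Appendix: the uniformly elliptic case}

We assume (H) and (E), and we use the notation of Sections \ref{sec_one} and \ref{sec_two}. Mollification at a small scale preserves (E) after a change of $L$. A mesh is \emph{quasi-uniform} if any two of its steps differ by a factor of at most $2$. Every mesh has arbitrarily fine quasi-uniform refinements.

The first lemma is a discrete form of the reverse Poincar\'e inequality, and the proof follows the usual semigroup argument (see \cite{BaGeLe}).

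\begin{lemm}\label{Lem_smooth}
For every mesh, all $k<\ell$ and every $C^1$ function $f$ with bounded gradient,
\[
|\nabla P_{k,\ell}f|+|Q_{k,\ell}f|\le C(t_\ell-t_k)^{-1/2}\big(P_{k,\ell}|f|^2\big)^{1/2}.
\]
If $f$ is only bounded and continuous, then $P_{k,\ell}f$ is Lipschitz with constant $C(t_\ell-t_k)^{-1/2}\sup|f|$.
\end{lemm}

\begin{proof}
Start at $(t_k,x)$ and use the notation of case (A). By (E), the Gaussian density of the $j$-th Euler step has Fisher information at most $C/h_j$ with respect to its starting point. Differentiating this density gives $h_j|G_j|^2\le C\,\e_{t_j}|v_{j+1}(X_{j+1})-v_j(X_j)|^2$. Hence
\[
\sum_{k\le j<\ell}h_j\|G_j\|^2\le C\|f(X_\ell)\|^2.
\]
By \eqref{energy} with the terminal function $v_j$, we have $|G_k|^2+|\bar G_k|^2\le C\|G_j\|^2$ for $j>k$. Therefore
\[
(t_\ell-t_k)|G_k|^2+(t_\ell-t_{k+1})|\bar G_k|^2\le C\|f(X_\ell)\|^2.
\]
Moreover, $|Q_{k,\ell}f(x)|\le C|\bar G_k|$ by \eqref{ibp}, and $h_k|Q_{k,\ell}f(x)|^2\le\|f(X_\ell)\|^2$ by \eqref{Bessel}. This proves the first assertion. The second follows by mollifying $f$.
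\end{proof}

\begin{lemm}\label{Lem_Schauder}
Let the mesh be quasi-uniform, and consider case (A) with $|\nabla f|\le1$. For $k<\ell$,
\[
V_k\le\frac{Ch_k}{t_\ell-t_k},\qquad|\nabla Q_{k,\ell}f|\le\frac C{\sqrt{t_\ell-t_k}},\qquad|\nabla v_k(y)-\nabla v_k(y')|\le C\,\frac{|y-y'|+h_k}{\sqrt{t_\ell-t_k}}.
\]
\end{lemm}

\begin{proof}
Let $\mu_k$ be the supremum of $(V_k/h_k)^{1/2}$ over the values of $X_k$. By \eqref{onestep}, the continuous function $R_k:=\nabla v_k-P_k\nabla v_{k+1}$ satisfies $|R_k|\le Ch_k(1+\mu_k)$. Iteration gives
\[
\nabla v_k-R_k=P_{k,\ell}\nabla f+\sum_{k<j<\ell}P_{k,j}R_j.
\]
By Lemma \ref{Lem_smooth}, this function is $CS_k$-Lipschitz, where
\[
S_k:=(t_\ell-t_k)^{-1/2}+\sum_{k<j<\ell}h_j(t_j-t_k)^{-1/2}(1+\mu_j).
\]
Clearly $\mu_{\ell-1}\le S_{\ell-1}$. For $k<\ell-1$, the boundedness of $\sigma$ and quasi-uniformity give
\[
\mu_k\le h_k^{-1/2}\sup|R_{k+1}|+CS_{k+1}\le CS_k.
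\]
Lemma \ref{Lem_Gron}(ii) yields $\mu_k\le C(t_\ell-t_k)^{-1/2}$, and then $S_k$ satisfies the same bound. This proves the first and third estimates. The second follows from \eqref{onestep}.
\end{proof}

\begin{prop}\label{Prop_ell}
Let $\pi$ be any mesh, let $h:=|\pi|$, and let $\pi'$ be a quasi-uniform refinement of $\pi$.
\begin{itemize}
\item[(i)] The functions $u'_j$ are $C$-Lipschitz.
\item[(ii)] If $t,t+\delta\in\pi'$, then the scheme started at $(t,x)$ satisfies $\|\sY'(t+\delta)-\sY'(t)\|\le C\sqrt\delta\br x$.
\item[(iii)] If both schemes start at $(t_i,x)$, then $A(t)+D(t)\le C\sqrt h\br x^2$ for all $t\in[t_i,T)$.
\end{itemize}
\end{prop}

\begin{proof}
For (i) and (ii) we work on $\pi'$ and drop the primes. By \eqref{gradu} and Lemma \ref{Lem_Schauder}, the numbers $K_k:=\sup|\nabla u_k|$ satisfy $K_k\le C+C\sum_{k<\ell<N}h_\ell(t_\ell-t_k)^{-1/2}K_\ell$. Lemma \ref{Lem_Gron}(ii) gives (i). Now use Lemma \ref{Lem_Schauder} and case (a) of \eqref{R2} with $f$ a multiple of $u_\ell$. For $k\le j<\ell$, we obtain
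\begin{equation}\label{lamreg}
|\nabla\lambda_{\ell,k}|\le\frac C{\sqrt{t_\ell-t_k}},\qquad
\|\lambda_{\ell,j}(X_j)-\lambda_{\ell,k}(X_k)\|\le C\br x\Big(\frac{t_{j+1}-t_k}{t_\ell-t_j}\Big)^{1/2}.
\end{equation}
By quasi-uniformity, $\sum_{\ell>j}h_\ell(t_\ell-t_j)^{-1/2}\le C$. Hence \eqref{time1} gives (ii).

For (iii), integer indices refer to $\pi$, and objects on $\pi'$ are indexed by time. Put
\[
\mu_k:=\sup_y|u'_{t_k}(y)-u_k(y)|/\br y^2<\infty.
\]
Fix $k$, start both schemes at $(t_k,x)$, and let $t_{k^*}$ be the first point of $\pi$ not less than $(t_k+h)\wedge T$. By Proposition \ref{Prop_basic}(iii), the times $s<t_{k^*}$ contribute at most $C\sqrt h\br x$ to $D(t_k)$. For $s\in[t_\ell,t_{\ell+1})$ with $\ell\ge k^*$, put $f:=u'_{t_\ell}$ and $f_s:=P'_{t_\ell,\tau'(s)}u'_{\tau'(s)}$. Then
\begin{equation}\label{split}
\sZ'(s,t_k)-\sZ(s,t_k)=Q'_{t_k,t_\ell}(f_s-f)(x)+Q_{k,\ell}(f-u_\ell)(x)+(Q'_{t_k,t_\ell}-Q_{k,\ell})f(x).
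\end{equation}
By (ii), $|f_s(y)-f(y)|\le C\sqrt h\br y$. Lemma \ref{Lem_smooth} thus bounds the first two terms by $C(\sqrt h+\mu_\ell)(t_\ell-t_k)^{-1/2}\br x^2$.

We claim that the third term is at most $C\sqrt h\br x^2$. Put $v_j:=P'_{t_j,t_\ell}f$ and $\rho_j:=v_j-P_jv_{j+1}$. The functions $v_j$ are $C$-Lipschitz. Telescoping gives
\begin{equation}\label{tele}
(Q'_{t_k,t_\ell}-Q_{k,\ell})f=(Q'_{t_k,t_{k^*}}-Q_{k,k^*})v_{k^*}+\sum_{k^*\le j<\ell}Q_{k,j}\rho_j.
\end{equation}
Let $\delta:=t_{k^*}-t_k\in[h,2h]$. Averaging case (a) of \eqref{R1}, we find that $Q_{k,k^*}v_{k^*}(x)$ lies within $C\sqrt h\br x$ of
\[
\delta^{-1}\e\big[v_{k^*}(\sX(t_{k^*}))(W(t_{k^*})-W(t_k))^\top\big].
\]
The same holds for $\pi'$, with $\sX'$ in place of $\sX$. By \eqref{F1}, $\|\sX'(t_{k^*})-\sX(t_{k^*})\|\le Ch\br x$. So by \eqref{Bessel}, the first term on the right of \eqref{tele} is at most $C\sqrt h\br x$.

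To bound $\rho_j(y)$, start both chains at $(t_j,y)$, and let $\xi'$ and $\xi$ be their values at $t_{j+1}$. Then $\rho_j(y)=\e[v_{j+1}(\xi')-v_{j+1}(\xi)]$, and \eqref{F1} gives
\[
\|\xi'-\xi\|\le Ch_j\br y,\qquad|\e[\xi'-\xi]|\le Ch_j^{3/2}\br y,\qquad\|\xi-y\|+\|\xi'-y\|\le Ch_j^{1/2}\br y.
\]
These bounds imply that
\[
|\rho_j(y)|\le Ch_j^{3/2}(t_\ell-t_j)^{-1/2}\br y^2.
\]
If $t_\ell-t_j\le2h_j$, this follows from the Lipschitz continuity of $v_{j+1}$. Otherwise, write $v_{j+1}(\xi')-v_{j+1}(\xi)$ as $\nabla v_{j+1}(y)(\xi'-\xi)$ plus a remainder. The last estimate of Lemma \ref{Lem_Schauder} controls the remainder, since $|\pi'|\le2h_j$.

By Lemma \ref{Lem_smooth}, the sum in \eqref{tele} is therefore at most
\[
C\sqrt h\br x^2\sum_{k^*\le j<\ell}h_j(t_j-t_k)^{-1/2}(t_\ell-t_j)^{-1/2}\le C\sqrt h\br x^2.
\]
Here we used $h_j\le t_j-t_k$ to compare the sum with an integral. This proves the claim.

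Lemma \ref{Lem_row} and Proposition \ref{Prop_comp} give $A(t_k)\le C\{\sqrt h\br x+D(t_k)\}$. Hence
\[
\mu_k\le C\sqrt h+C\sum_{k^*\le\ell<N}h_\ell(t_\ell-t_k)^{-1/2}\mu_\ell,
\]
and $\mu_k\le C\sqrt h$ by Lemma \ref{Lem_Gron}(ii). Returning to \eqref{split}, we obtain, for $s\in[t_\ell,t_{\ell+1})$ with $\ell\ge k^*$,
\begin{equation}\label{lamerr}
|\lambda'_{\tau'(s),t_k}(y)-\lambda_{\ell,k}(y)|\le C\sqrt h\,(t_\ell-t_k)^{-1/2}\br y^2.
\end{equation}

Finally, start both schemes at $(t_i,x)$, and let $t\in[t_k,t_{k+1})$. As before, the times $s<t_{k^*}$ contribute at most $C\sqrt h\br x$ to $D(t)$. For the other $s$, write $\lambda':=\lambda'_{\tau'(s),t_k}$ and
\[
\sZ'(s,t)-\sZ(s,t)=\{\sZ'(s,t)-\sZ'(s,t_k)\}+\{\lambda'(\sX'(t_k))-\lambda'(X_k)\}+(\lambda'-\lambda_{\ell,k})(X_k).
\]
Apply \eqref{lamreg} to the first two terms and \eqref{lamerr} to the third, and integrate in $s$. This gives $D(t)\le C\sqrt h\br x^2$. The bound for $A(t)$ follows from Lemma \ref{Lem_row} and Proposition \ref{Prop_comp}.
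\end{proof}

\end{document}
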